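# Global dynamics of the Kuznetsov tumour–immune model and the unfolding of its singular transcritical Bogdanov–Takens point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the limit sets of the Kuznetsov tumour–immune model with conjugates, for all parameter values and all initial data. This gives an exact criterion for tumour elimination and a proof of oscillatory relapse at the published parameter values. We then unfold the singular organising centre conjectured by Lapuz and Wechselberger. A fixed neighbourhood of it contains at most one periodic orbit, uniformly in all three small parameters. We determine when this orbit exists, prove that it undergoes a canard explosion, and show that its stability depends only on whether tumour cells divide faster than a bound effector cell kills.

## 1. Introduction

### The model

Let $e,m,c$ be the concentrations of effector cells, tumour cells and conjugates in the model of Kuznetsov et al. [1], in the form studied in [2, 3]. Its other two compartments decouple. Measuring concentrations in units of $K/k_1$ and time in units of $1/k_2$ gives

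$$
\begin{aligned}
\dot e&=\sigma-\delta e+h(m)c-\kappa(em-c),\\
\dot m&=m\,p(m)-c-\kappa(em-c),\\
\dot c&=\kappa(em-c),
\end{aligned}
\qquad
\begin{aligned}
p(m)&=a(1-bm),\\
h(m)&=\frac{\rho}{\eta+m}-\mu .
\end{aligned}
\tag{1}
$$

All parameters are positive. Since $K=k_{-1}+k_2+k_3$, we always have $\kappa>1+\mu$. The parameters $\sigma$ and $\delta$ are the effector supply and death rates, and $a$ is the tumour growth rate divided by the kill rate $k_2$.

The tumour-free equilibrium is $P_0=(\sigma/\delta,0,0)$. The positive equilibria are the points $(p(m),m,mp(m))$ with $0<m<1/b$ and

$$\sigma=S(m):=p(m)\big(\delta-mh(m)\big).$$

This is a cubic equation. A *tumour orbit* is an orbit in $\mathbb R^3_{\ge0}$ with $m+c>0$.

The singular limit of [3] is

$$b=\varepsilon,\qquad \kappa=\kappa_0/\varepsilon,\qquad h(m)=\varepsilon H(\varepsilon m),\qquad H_0:=H(0)>0, \tag{2}$$

with $a,\kappa_0,H$ fixed. Then $S(m)=\hat S(\varepsilon m)$, where $\hat S(M)=a(1-M)(\delta-MH(M))$. In the notation of [3], $(\sigma,\delta,a)=(\alpha_1,\beta_1,\beta_2)/\gamma_2$.

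### Previous results

Kuznetsov et al. [1] analysed a planar quasi-steady-state approximation, which has no sustained oscillations. Osojnik et al. [2] found oscillations and excitability by a different reduction and by numerics.

The strongest previous result I know for (1) is due to Lapuz and Wechselberger [3]. They prove that a stable relaxation oscillation exists in a certain parameter region for sufficiently small $\varepsilon$, and they locate the singular bifurcations. They conjecture that $(\sigma,\delta,\varepsilon)=0$ is a new kind of organising centre, a *singular transcritical Bogdanov–Takens (stBT) point*, and leave its unfolding open.

The theories of canard explosion [4, 5, 7] and of the slow–fast Bogdanov–Takens bifurcation [6] concern a smooth critical curve. At the stBT point two critical curves cross and the linear part of the reduced planar field vanishes, so these theories do not apply. A different degenerate crossing is treated in [8], where the existence of relaxation oscillations is proved.

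### New results

The first theorem has no small parameter. When $\sigma<a\delta$, one branch of the unstable manifold of $P_0$ enters the positive orthant. We call it the *nascent orbit*.

**Theorem 1 (all parameters).** All solutions of (1) in $\mathbb R^3_{\geq 0}$ are bounded, and the following hold.

**(a)** Every $\omega$-limit set is an equilibrium, a periodic orbit, or a set of positive equilibria together with orbits connecting them. If the positive equilibria are hyperbolic, the third alternative consists of the unique equilibrium with $S'>0$ and orbits homoclinic to it.

**(b)** All solutions converge to $P_0$ if and only if $\sigma>S(m)$ for all $0<m<1/b$.

**(c)** Suppose that $\sigma<a\delta$, that there is exactly one positive equilibrium $P$, and that $P$ is hyperbolic.

- If $P$ is unstable, every tumour orbit outside its one-dimensional stable manifold converges to a periodic orbit. There are finitely many periodic orbits, and at least one is orbitally asymptotically stable.
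- If $P$ is stable, it attracts every tumour orbit if and only if it attracts the nascent orbit.

The second theorem solves the unfolding problem of [3]. It assumes no relation between the sizes of the three small parameters.

**Theorem 2 (the stBT point).** Assume (2) and $a\ne1$. There are arbitrarily small neighbourhoods
$$U=\{|e+c-a|<r_1,\ m+c<r_2\}\subset\mathbb R^3_{\ge0}$$
such that the following hold for all sufficiently small $\sigma,\delta,\varepsilon>0$.

**(a)** $U$ contains at most one positive equilibrium, which branches from $P_0$ on the surface $\sigma=a\delta$. Every $\omega$-limit set in $U$ is an equilibrium or a periodic orbit.

**(b)** $U$ contains at most one periodic orbit, and it is hyperbolic. It is attracting if $a<1$ and has one unstable multiplier if $a>1$.

**(c)** A periodic orbit in $U$ requires $\sigma=S(m_0)$ with $0<m_0=O(\delta)$. Use $m_0$ as a parameter in place of $\sigma$. Then the orbit exists if and only if $\delta$ lies strictly between a Hopf value $\delta_H(m_0,\varepsilon)$ and a canard value $\delta_C(m_0,\varepsilon)$. As $(m_0,\varepsilon)\to0$,

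$$\delta_H=\frac{a\,m_0}{1+a}\,(1+o(1)),\qquad \frac{\delta_C}{\delta_H}=1+\Big(1-\frac1a\Big)H_0\,\varepsilon+o(\varepsilon).$$

**(d)** As $\delta$ moves from $\delta_H$ to $\delta_C$, the maximum of $m+c$ on the orbit increases strictly from its equilibrium value to $r_2$. For fixed $r'\in(0,r_2)$, the growth from $r'$ to $r_2$ occupies a $\delta$-interval of length at most $\delta_H\exp(-\mathrm{const}/\varepsilon)$.

The conjecture in [3] is informal, and Theorem 2 is its precise form. Transcritical, Hopf and canard surfaces all emanate from the stBT point. Unlike in the classical Bogdanov–Takens bifurcation, there is no local homoclinic surface. Theorem 2 follows from a model-independent result, Theorem 3 below.

We also locate the boundary of global dormancy. It agrees to first order with the singular Hopf value computed in [3].

**Corollary.** Assume (2). Fix $\delta>0$ with $\hat S<a\delta$ on $(0,1]$, fix a small $\theta>0$, and put $m_F=\delta(1+a)/a$. For small $\varepsilon$ and $\sigma=S(m_0)$:

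- if $0<m_0\le m_F-\theta$, every tumour orbit converges to the positive equilibrium;
- if $m_F+\theta\le m_0\le1/\theta$, every tumour orbit outside one curve converges to a periodic orbit.

We do not treat the degenerate value $a=1$ in Theorem 2, and we do not determine the exact number of periodic orbits outside $U$.

## 2. Proof of Theorem 1

### Boundedness and the boundary

The closed orthant is forward invariant, and tumour orbits enter the open orthant $\mathcal O$ immediately. The totals $X=e+c$ and $Y=m+c$ satisfy

$$\dot Y=m(1+p)-Y\le\frac{(1+a)^2}{4ab}-Y,\qquad \dot X\le\sigma+\Big(\delta+\frac\rho\eta\Big)Y-\delta X .$$

So the system is dissipative. On the invariant axis $\mathcal A=\{m=c=0\}$ every solution tends to $P_0$, and $\{P_0\}$ is the only compact invariant set.

The linearisation at $P_0$ transverse to $\mathcal A$ is

$$\begin{pmatrix}a-\kappa\sigma/\delta&\kappa-1\\ \kappa\sigma/\delta&-\kappa\end{pmatrix}.$$

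Its smaller eigenvalue is negative. Its larger eigenvalue $\lambda_+$ has the sign of $a\delta-\sigma$. If $l$ is the linear form in $(m,c)$ given by the positive left eigenvector, then $\dot l=(\lambda_++o(1))\,l$ near $P_0$.

We claim that either $P_0$ attracts a neighbourhood in the orthant, or every tumour orbit leaves a fixed neighbourhood of $P_0$. This is clear if $\lambda_+\neq0$.

If $\lambda_+=0$, then $P_0$ is an isolated equilibrium with a one-dimensional centre manifold. On each side of its stable manifold, nearby orbits either all converge or all leave. The equation for $l$ excludes exponential decay of a tumour orbit. Hence the connected set of nearby points of the orthant with $m+c>0$ lies on one side, which proves the claim.

In the second case $\{P_0\}$ is isolated and acyclic, with stable set $\mathcal A$. The persistence theorem of [13] then gives a compact subset of $\mathcal O$ that attracts all tumour orbits. This applies in particular when $\sigma<a\delta$.

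In both cases, every $\omega$-limit set is $\{P_0\}$ or a compact subset of $\mathcal O$.

### The order structure

In $\mathcal O$ the off-diagonal entries of the Jacobian satisfy

$$\partial_m\dot e=h'c-\kappa e<0,\qquad \partial_e\dot m=-\kappa m<0,$$
$$\partial_c\dot e=h+\kappa>0,\quad\partial_c\dot m=\kappa-1>0,\quad \partial_e\dot c=\kappa m>0,\quad\partial_m\dot c=\kappa e>0 .$$

Thus (1) is competitive and irreducible in the coordinates $(e,m,-c)$. The same change of sign is used for other models in [11, 12].

Call two distinct points *related* if they are componentwise ordered in these coordinates. We use the following results of Kamke, Hirsch and Smith [9, Chapters 3 and 4].

- **(F1)** Two solutions in $\mathcal O$ that are related at some time are strictly ordered in all components at earlier times.
- **(F2)** A compact limit set in $\mathcal O$ contains no related points. Projection along $(1,1,-1)$, which here is $\pi=(X,Y)$, conjugates the flow on it to the flow of a Lipschitz planar field on a compact invariant set.
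- **(F3)** For a periodic orbit $\gamma\subset\mathcal O$, the points off $\gamma$ that are unrelated to every point of $\gamma$ form an open set with two components. Exactly one component, $K(\gamma)$, is bounded. Its closure lies in $\mathcal O$ and contains an equilibrium.

The equilibrium in (F3) lies in $K(\gamma)$ itself. Otherwise it would be related to a point of $\gamma$. By (F1) it would then be strictly ordered with another point of $\gamma$, so it could not lie in the closure of $K(\gamma)$.

At a positive equilibrium put $n=(mp)'$. The characteristic equation is

$$(\lambda/\kappa+1)(\lambda+\delta)(\lambda-n)+m(\lambda-h)(\lambda-n)+(\lambda+1)\,p\,(\lambda+\delta+m^2h')=0 .$$

Equivalently, $\lambda^3/\kappa+A_2\lambda^2+A_1\lambda+A_0=0$, where

$$
\begin{gathered}
A_2=1+m+p+\frac{\delta-n}{\kappa}>0,\qquad A_0=-mS'(m),\\
A_1=\delta(1+p)+abm-m(h+n)+m^2ph'-\frac{n\delta}\kappa .
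\end{gathered}
\tag{3}
$$

An equilibrium with $S'<0$ is therefore a sink if $\kappa A_1A_2>A_0$. If $\kappa A_1A_2<A_0$, it is hyperbolic with a one-dimensional stable manifold.

### Proof of (a)

Let $\omega\subset\mathcal O$ be an $\omega$-limit set. It is connected and internally chain recurrent.

*An orbit in $\pi(\omega)$ that meets a transversal segment at two different times is periodic.* Otherwise two consecutive crossings give a Jordan curve, one side of which is a trapping region. The orbit enters this region from outside, which contradicts chain recurrence.

Suppose $\omega$ contains no periodic orbit. Then the forward and backward limit sets of each of its orbits contain only equilibria. There are finitely many equilibria, so each of these limit sets is a single equilibrium.

Suppose instead that $\omega$ contains a periodic orbit $\gamma$ and $\omega\ne\gamma$. Points of $\omega\setminus\gamma$ accumulate on $\gamma$. Those close to $\gamma$ cross a transversal twice, so they are periodic. Taking the middle one of three such orbits, we find a periodic orbit $\gamma'\subset\omega$ with points of $\pi(\omega)$ on both sides of $\pi(\gamma')$.

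By (F2), the solution that generates $\omega$ is at some time unrelated to every point of $\gamma'$. By (F1) it remains so. The fibres of $\pi$ are ordered, so its projection never meets $\pi(\gamma')$ afterwards. It therefore cannot accumulate on both sides, a contradiction. This proves the trichotomy.

Now let $Q\in\omega$ be a hyperbolic equilibrium with $S'<0$. If $Q$ is a sink, then $\omega=\{Q\}$. Otherwise, by Perron–Frobenius, its local stable curve consists of points related to $Q$. By (F2), $\omega$ contains no other point of that curve, and the Butler–McGehee lemma again gives $\omega=\{Q\}$. Finally, the cubic $(\eta+m)(S-\sigma)$ has negative leading coefficient, so at most one root has $S'>0$.

### Proof of (b)

Since $S(1/b)=0$, the stated condition says exactly that there is no positive equilibrium. It is therefore necessary. If it holds, (F3) excludes periodic orbits, and (a) leaves only $\omega=\{P_0\}$.

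### Proof of (c)

Here $S(0)>\sigma>S(1/b)$, so $S'<0$ at $P$. By (a) and persistence, each tumour orbit converges to $P$ or to a periodic orbit.

Let $P$ be unstable. Zhu and Smith [10, Theorem 1.2] consider permanent, analytic, competitive, irreducible systems in dimension three whose unique equilibrium is unstable and has negative Jacobian determinant. They show that such a system has finitely many periodic orbits, at least one of them orbitally asymptotically stable. We have verified all these hypotheses.

Let $P$ be stable and attract the nascent orbit, and suppose that a periodic orbit $\gamma$ exists. Every point of $\mathcal A$ is unrelated to every point of $\gamma$, since it has both smaller $m$ and smaller $c$. As $\mathcal A$ is unbounded and connected, $P_0$ lies in the unbounded component in (F3).

That component is open, so it contains the initial part of the nascent orbit. By (F1) it contains the whole orbit. But the orbit converges to $P$, which lies in the open set $K(\gamma)$. This is a contradiction. So there is no periodic orbit, and $P$ attracts every tumour orbit. The converse is trivial. ∎

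### The published parameter values

Table 1 of [3] gives
$$(a,b,\delta,\rho,\eta,\mu)\approx(1.635,\ 0.002,\ 0.3742,\ 1.131,\ 20.19,\ 0.00311),$$
and $\sigma\approx s/110111$, where $s$ is the dimensional supply rate.

The function $\delta-mh(m)$ is convex. At $m=3,300,400,500$ it is below $0.25,0.25,0.55,0.85$ respectively. Hence $S<0.41$ on $[3,1/b]$. On $[0,3]$ the function $S$ decreases from $a\delta\approx0.612$, and $S(1)>0.52$. Also $A_1<1-1.6<0$ on $[1,3]$.

So every tumour is eliminated exactly when $\sigma\ge a\delta$, that is, when $s$ is at least about $6.74\times10^4$. For $0.41\le\sigma\le0.52$, every tumour orbit outside one curve converges to a periodic orbit. This range contains the value $s=5\times10^4$ simulated in [3].

## 3. The stBT normal form

Consider

$$\dot x=xv,\qquad \dot v=\Phi:=f(x)\,v-\varepsilon(x-x_0)R(x,v). \tag{4}$$

The functions $f$ and $R$ are $C^6$ in their arguments and in the parameters $\lambda=(x_0,\delta,\varepsilon)$, and $f(0)=-\delta$. At $\lambda=0$ assume

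$$f'(0)=R(0,0)=1,\qquad L:=\frac{d}{dx}\Big|_{x=0}\frac{f(x)}{xR(x,0)}\ne0 .$$

The equilibrium $(x_0,0)$ has positive determinant and trace $\nu=f(x_0)$. We have $\partial_\delta\nu=-1+O(x_0)$, and $\nu$ vanishes at a value $\delta_H(x_0,\varepsilon)=x_0(1+o(1))$.

**Theorem 3.** Let $r_0>0$ be small. For $0<x_0,\delta,\varepsilon<r_0$, the box $\{0<x<r_0,\ |v|<r_0\}$ contains at most one periodic orbit. Such an orbit is hyperbolic, repelling if $L>0$ and attracting if $L<0$. It requires $x_0/2<\delta<2x_0$, and it satisfies $|v|\le2\varepsilon+4x_+$, where $x_+$ is its maximum of $x$.

Fix $0<r'<r\le r_0/10$. For small $x_0,\varepsilon$, a periodic orbit with $x_+<r$ exists exactly when $\delta$ lies strictly between $\delta_H$ and a value
$$\delta_C=\delta_H(1+L\varepsilon+o(\varepsilon)).$$
From $\delta_H$ to $\delta_C$, the value $x_+$ increases strictly from $x_0$ to $r$. The subinterval on which $x_+\ge r'$ has length at most $\delta_H\exp(-r'/(5\varepsilon))$.

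**Notation for the proof.** In Steps 1–5, $o(1)$ is uniform as $r_0\to0$. Put

$$u=\log x,\qquad u_0=\log x_0,\qquad y=x-x_0,\qquad f=\nu+yf_1(x).$$

Let $Z=v-F(u)$, where $dF/du=f$. Then

$$\dot u=v,\qquad\dot Z=-\varepsilon yR .$$

The divergence is $\Delta=\Phi_v$, both in the coordinates $(u,v)$ and in $(u,Z)$. The nontrivial multiplier of a periodic orbit $\Gamma$ is $e^{E}$, where $E(\Gamma)=\oint\Delta\,dt$.

A periodic orbit surrounds the equilibrium and crosses each of the transversals $\{v=0,\ y\gtrless0\}$ once. So it consists of an upper and a lower graph over an interval $[u_-,u_+]$, traversed clockwise. Let $[-\ell,q]$ be its range of $y$. Since $Z$ is monotone on each side of $u_0$, every slice $Z=\mathrm{const}$ of its interior is an interval containing $u_0$.

### Step 1. Normalising the divergence

On the line $x=x_0$, the function $f_1v-\varepsilon R$ has a simple zero $v_*=O(\varepsilon)$. Let $c_0=1+o(1)$ be the value of $(f_1-\varepsilon R_v)/R$ there. Define $W(v)$ by

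$$W(0)=0,\qquad W'(v)=\frac{f_1-\varepsilon R_v-c_0R}{f_1v-\varepsilon R}\bigg|_{x=x_0}.$$

The singularity at $v_*$ is removable. The function
$$f_1-\varepsilon R_v-c_0R-W'(v)(f_1v-\varepsilon R)$$
vanishes at $x=x_0$, so it equals $yG(x,v)$. The functions $W'$ and $G$ are uniformly bounded in $C^1$. At $\lambda=0$ and $v=0$ we have $xG=f(x)/x-R(x,0)$, so $G(0,0)=L$.

With $k=1-vW'$ we obtain

$$\Delta=\nu k(v)+Gy^2+\frac d{dt}\Big(W-\frac{c_0Z}\varepsilon\Big), \tag{5}$$

where $k=1+o(1)$, $G=L+o(1)$ and $W=o(1)$.

### Step 2. A bound on the trace

We show that every periodic orbit satisfies

$$0<-\nu/L\le\tfrac45\,\ell q. \tag{6}$$

For a constant $\theta$, apply the divergence theorem with the weight $e^{-W}e^{(c_0+L\theta)Z/\varepsilon}$. By (5),

$$\iint_{\operatorname{int}\Gamma}e^{(c_0+L\theta)Z/\varepsilon}\,e^{-W}\Big(\frac\nu Lk+\frac GLy^2-\theta yR\Big)\,du\,dZ=0. \tag{7}$$

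The choice $\theta=0$ gives $\nu/L<0$.

Now take $\theta=\frac34q-\frac32\ell$. Inside $\Gamma$,

$$\Omega:=e^{-W}\Big(\frac GLy^2-\theta yR\Big)\le y^2-\theta y+o(1)(\ell+q)|y| .$$

Split a slice $Z=\mathrm{const}$ at $u_0$ into a left part $I_-$ and a right part $I_+$.

On $I_-$ we have $y^2\le\ell|y|$. Therefore
$$\Omega\le\big(\tfrac34q-\tfrac12\ell+o(\ell+q)\big)|y|\le(\tfrac34+o(1))\,\ell q.$$

On $I_+$ the measure $du=dy/(x_0+y)$ has decreasing density. Chebyshev's integral inequality gives
$$\int_{I_+} y^2du\le\tfrac23q\int_{I_+} y\,du,\qquad \int_{I_+} y\,du\le\tfrac12q|I_+|.$$
Hence

$$\int_{I_+}\Omega\,du\le\big(\tfrac32\ell-\tfrac1{12}q+o(\ell+q)\big)\int_{I_+}y\,du\le(\tfrac34+o(1))\,\ell q\,|I_+| .$$

The first factor in (7) is constant on each slice, so (6) follows.

Since $\ell<x_0$, (6) gives $\nu=o(x_0)$. Therefore $\delta=x_0(1+o(1))$ whenever a periodic orbit exists.

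### Step 3. Uniqueness and hyperbolicity

We compare the exponents of nested orbits, an idea due to Zhang Zhifen for Liénard equations [15]. The constant $4/5<1$ in (6) leaves enough room to handle the dependence of $R$ on $v$.

Let $\Gamma_1$ lie inside $\Gamma_2$, and let $\ell,q$ refer to $\Gamma_1$. Define

$$\zeta(y)=\begin{cases}(y+\ell-q)/(\ell q),&-\ell\le y\le q,\\ 1/y,&\text{otherwise},\end{cases}\qquad \chi=1-y\zeta .$$

Then $\zeta$ is Lipschitz, and $\chi\ge0$ is supported in $[-\ell,q]$. By (6), $\nu\zeta=o(1)$ and $\nu\zeta'/L\ge-4/5$.

Put $\beta=-L/10$ and $\tilde k=k+\beta v$. Then

$$\nu k+Gy^2+\beta\dot v=\nu\tilde k\chi+yR\Lambda,\qquad\Lambda=\frac{\nu\tilde k\zeta+Gy+\beta(f_1v-\varepsilon R)}R .$$

Let $v_\pm(u)$ be the upper and lower arcs of either orbit $\Gamma$. By (5) and Green's formula,

$$E(\Gamma)=\nu\int\chi\Big(\frac{\tilde k(v_+)}{v_+}-\frac{\tilde k(v_-)}{v_-}\Big)du+\frac1\varepsilon\iint_{\operatorname{int}\Gamma}\partial_u\Lambda\;du\,dZ. \tag{8}$$

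Here $\partial_u$ is taken at fixed $Z$. Thus $\partial_u=x\partial_x+f\partial_v$, with $f=x-\delta+o(x)$. This operator sends $C^1$-bounded functions of $(x,v)$ to $O(x+\delta)$. Hence, almost everywhere,

$$\frac{\partial_u\Lambda}L\ge-\frac45x+x-\frac{x-\delta}{10}+o(x+\delta)=\Big(\frac1{10}+o(1)\Big)(x+\delta)>0 .$$

The function $\tilde k(v)/v$ decreases on each side of $0$, so the bracket in (8) is smaller for $\Gamma_2$ than for $\Gamma_1$. Since $L\nu<0$, both terms in (8) give

$$LE(\Gamma_2)>LE(\Gamma_1). \tag{9}$$

If a periodic orbit exists, the equilibrium is hyperbolic by (6), so there is an innermost periodic orbit. The equilibrium attracts if $L>0$ and repels if $L<0$. The innermost orbit therefore has $LE\ge0$. By (9), every periodic orbit has $LE\ge0$.

Suppose $E(\Gamma)=0$. Choose a function $\varphi$ supported near a point of $\Gamma$ where $yv\neq0$, such that on $\Gamma$ we have $\varphi=0$, $\varphi_v\ge0$ and $\varphi_v\not\equiv0$. Replace $R$ by $R+s\varphi$. This preserves $\Gamma$, and it makes $LE(\Gamma)<0$ for arbitrarily small $s$ of the appropriate sign. Steps 1–3 apply unchanged to $C^6$-small perturbations of $R$, so this is a contradiction.

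All periodic orbits are therefore hyperbolic and have the same stability. They are nested, with no equilibrium between them. By the Poincaré–Bendixson theorem there is at most one.

### Step 4. Monotonicity in $\delta$

Fix $x_0$ and $\varepsilon$. Let $\gamma(t;\delta)$ be the periodic solution in the $(u,v)$-plane that starts at $(u_+(\delta),0)$, and let $T$ be its period. Put

$$\Theta=\det(\dot\gamma,\partial_\delta\gamma)+j(x)v^2,\qquad j(x)=-\frac{R_\delta(x,0)}{2R(x,0)} .$$

The variational equation gives

$$\dot\Theta-\Delta\Theta=v\big(\Phi_\delta+2j\Phi-jv\Phi_v+xj'v^2\big)=-Jv^2,\qquad J=1+o(1).$$

Here we used that $R_\delta+2jR$ vanishes at $v=0$ and that $f_\delta=-1+O(x)$.

Also $\Theta(0)=\Theta(T)=\varepsilon qR(x_+,0)\,du_+/d\delta$. Therefore

$$(e^E-1)\,\varepsilon qR(x_+,0)\,\frac{du_+}{d\delta}=\int_0^T Jv^2\exp\Big(\int_t^T\Delta\Big)dt>0. \tag{10}$$

So $du_+/d\delta$ has the sign of $L$.

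### Step 5. Continuation

On the lower arc put $V=-v$ and $s=-u$. The upper and lower arcs satisfy, respectively,

$$\frac{dv}{du}=f-\frac{\varepsilon yR}v,\qquad\frac{dV}{ds}=f+\frac{\varepsilon yR}V. \tag{11}$$

Since $\delta=x_0(1+o(1))$, we have $dv/du\le2x$ when $v\ge2\varepsilon$. We also have $dV/ds\le4x$ when $V\ge\varepsilon$. Integrating gives $|v|\le2\varepsilon+4x_+$.

Let $\mathcal J$ be the set of $\delta$ for which there is a periodic orbit with $x_+<r$. It is open by hyperbolicity, and it lies on one side of $\delta_H$ by (6). By Hopf's theorem it contains values arbitrarily close to $\delta_H$ whose orbits are arbitrarily small.

Let $\delta_*\neq\delta_H$ be an endpoint of a component of $\mathcal J$. As $\delta\to\delta_*$, a subsequence of the orbits converges to a compact invariant subset of $[0,r]\times[-r_0/2,r_0/2]$. This set avoids $(x_0,0)$, which is a hyperbolic sink or source.

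It also avoids the axis $x=0$. The only complete orbit on the axis inside the box is a hyperbolic saddle. Periodic orbits that accumulated on this saddle would accumulate on a branch of its stable manifold. That manifold is the axis, and it leaves the box.

The limit set therefore contains a periodic orbit. By Step 3 this orbit is hyperbolic and continues the family. Since $\delta_*\notin\mathcal J$, it has $x_+=r$.

By Step 4, each component of $\mathcal J$ has at most one such endpoint, so its other endpoint is $\delta_H$. Hence $\mathcal J$ is a single interval, from $\delta_H$ to some $\delta_C$, and $x_+$ increases along it from $x_0$ to $r$.

### Step 6. The canard value

From now on $r'$ and $r$ are fixed, $r'\le x_+\le r$, and $\lambda\to0$. We show that

$$\nu=-\varepsilon x_0(L+o(1)). \tag{12}$$

This gives the formula for $\delta_C$.

Fix a small constant $g\neq0$ of either sign. By the implicit function theorem there are a function $\phi(x)$ close to $1$ and a constant $\alpha=O(\varepsilon)$ with

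$$f_1-\frac{R(x,\varepsilon\phi)}\phi=\alpha+gy,\qquad\alpha=\varepsilon\,(x\phi')'(x_0).$$

Differentiating gives $\phi'(x_0)=g-L+o(1)$. Taylor expansion of $x\phi'$ at $x_0$ then gives

$$\mathcal F:=f-\frac{yR(x,\varepsilon\phi)}\phi-\varepsilon x\phi'=\nu+\varepsilon x_0(L-g+o(1))+(g+O(\varepsilon))\,y^2 .$$

If (12) fails along a sequence, we can pass to a subsequence and fix $g$ so that $(\nu+L\varepsilon x_0)/g\ge2\varepsilon x_0$. Then

$$\mathcal F/g\ge\tfrac12(\varepsilon x_0+y^2).$$

On the curve $v=\varepsilon\phi(x)$ we have $\frac d{dt}(v-\varepsilon\phi)=\varepsilon\phi\mathcal F\ne0$. The curve separates the box, so the periodic orbit lies below it.

On the upper arc put $d=\varepsilon\phi-v$, so that $0<d<2\varepsilon$. By (11) and the mean value theorem applied to $R/v$,

$$\frac{\mathrm d d}{\mathrm du}=-\mathcal F+N\,y\,d,\qquad N\ge\frac1{2\varepsilon}. \tag{13}$$

*Case $g<0$.* For $x_+/4\le x\le x_+/2$, (13) gives $\mathrm dd/\mathrm du\ge c_1+c_2d/\varepsilon$ with fixed $c_1,c_2>0$. Over this interval, of $u$-length $\log2$, the function $d$ comes to exceed $2\varepsilon$. This is a contradiction.

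*Case $g>0$.* For $x\le x_0/2$, (13) gives

$$\frac{\mathrm dd}{\mathrm du}\le-\frac{x_0}{4\varepsilon}\,(d+2g\varepsilon^2).$$

The quantity $d+2g\varepsilon^2$ stays between $2g\varepsilon^2$ and $3\varepsilon$. Hence

$$x_0(u_0-u_-)\le x_0\log2+4\varepsilon\log\frac3{2g\varepsilon}\longrightarrow0 .$$

On the lower arc, however, (11) gives $V(u_0)\ge\int_{u_0}^{u_+}f\,du\ge x_+/2$. To the left of $u_0$ it gives $dV/ds\ge-4\delta$ as long as $V\ge\varepsilon$. Thus $4\delta(u_0-u_-)\ge x_+/2-\varepsilon$. Since $\delta<2x_0$, this is again a contradiction. This proves (12).

### Step 7. The explosion

We estimate the terms in (10). Let $t_1$ be the time at which the upper arc has $x=x_+/2$.

First, $v(t_1)\ge\varepsilon/2$. Otherwise (11) would give $dv/du\le-x/2$ from then on, and $v$ would vanish before $x$ had increased by $\varepsilon$.

Whenever $0<v\le\varepsilon/2$ we have $\dot v\le3\varepsilon\delta$. So $v\ge\varepsilon/4$ on the time interval $[t_1-1/(12\delta),\,t_1]$. Also $\Delta\ge-2\delta$ everywhere.

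On $[t_1,T]$ we have $\Delta\ge\frac9{10}yR=-\frac9{10}\dot Z/\varepsilon$. Hence

$$\int_{t_1}^T\Delta\,dt\ge\frac9{10\varepsilon}\big(F(u_+)-F(u_+-\log2)\big)\ge\frac{x_+}{3\varepsilon}.$$

The right side of (10) is therefore at least $\mathrm{const}\cdot\varepsilon^2\delta^{-1}e^{x_+/(3\varepsilon)}$.

If $L<0$, then $|e^E-1|<1$. If $L>0$, integrate $\frac d{dt}(yv)$ around the orbit to get

$$\varepsilon\oint y^2R\,dt=\oint v\,dx\le9x_+^2.$$

By (5) and (6), $E\le20Lx_+^2/\varepsilon$, which is at most $x_+/(12\varepsilon)$ when $r_0$ is small.

In both cases
$$\Big|\frac{du_+}{d\delta}\Big|\ge\mathrm{const}\cdot\frac{\varepsilon}{\delta}\,e^{r'/(4\varepsilon)}.$$
This proves the last assertion of Theorem 3. ∎

## 4. Proofs of Theorem 2 and the Corollary

### Reduction to the plane

Use the variables $X$, $Y$ and $z=c/Y$, so that $e=X-zY$ and $m=(1-z)Y$. Under (2), system (1) becomes

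$$
\begin{aligned}
\dot X&=\sigma-\delta X+(\delta+h)zY,\\
\dot Y&=Y[(1-z)p-z],\\
\dot z&=\frac{\kappa_0}\varepsilon[e(1-z)-z]-z[(1-z)p-z].
\end{aligned}
$$

This system is smooth across $Y=0$. The $z$-derivative of $e(1-z)-z$ is at most $-1$ in the physical region.

Fenichel's theorem [14] gives an attracting invariant graph $z=z_*(X,Y)$ over a bounded neighbourhood of $(a,0)$. The graph has any prescribed finite smoothness in all variables and parameters, including at $\varepsilon=0$. It contains every complete orbit that stays over this neighbourhood. On it,

$$\dot X=\sigma-\delta X+YB(X,Y),\qquad\dot Y=YQ(X,Y). \tag{14}$$

At $\varepsilon=0$,

$$X=e+\frac{Ye}{1+e},\qquad Q=\frac{a-e}{1+e},\qquad B=\frac{\delta e}{1+e}.$$

Write the curve $Q=0$ as $X=\xi(Y)$, and put $w=\xi(Y)-X$. Then (14) takes the form

$$\dot Y=Yw\,\Pi(Y,w),\qquad\dot w=-\mathcal G(Y)+w\big(-\delta+YA(Y,w)\big), \tag{15}$$

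with $\Pi>0$ and $\mathcal G=\sigma-\delta\xi+YB(\xi,Y)$.

Define $m(Y)$ by $Y=m(1+p(m))$. If $\sigma=S(m(Y))$, there is an equilibrium with total tumour load $Y$, so $\mathcal G(Y)=0$. Hadamard's lemma gives

$$\mathcal G=\big(\sigma-S(m(Y))\big)\,\mathcal G_1.$$

At $\varepsilon=0$ we have $\partial_\sigma\mathcal G=1$, so $\mathcal G_1=1$ there.

### The normal form

Let $\mathcal T=Y\partial_Y+\Pi^{-1}(-\delta+YA)\partial_w$. We construct a first integral of $\mathcal T$ of the form

$$Z=\delta\log Y+\int_0^w\Pi(0,s)\,ds-Y\psi(Y,w).$$

The equation $\mathcal TZ=0$ reads

$$\psi+\mathcal T\psi=\Xi:=\frac1\Pi\Big(\delta\,\frac{\Pi-\Pi(0,w)}Y+A\,\Pi(0,w)\Big).$$

Cut off the $w$-component of $\mathcal T$ outside a neighbourhood of $w=0$, and let $\varphi_t$ be the resulting flow. Set

$$\psi=\int_0^\infty e^{-t}\,\Xi\circ\varphi_{-t}\,dt .$$

Along backward orbits $Y$ decays like $e^{-t}$, and the $w$-derivative of the $w$-equation is $O(|\delta|+e^{-t})$. So, for small $\delta$, the derivatives of $\varphi_{-t}$ up to any fixed order are $O(e^{t/2})$. This includes derivatives in the parameters. Hence $\psi$ has the required smoothness and solves the equation.

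Put $v=Z(Y,w)-Z(Y,0)$. This is a smooth coordinate replacing $w$, also across $Y=0$. Multiplying (15) by the smooth positive function $v/(w\Pi)$ gives

$$\dot Y=Yv,\qquad\dot v=fv-\mathcal G\,\frac{vZ_w}{w\Pi},\qquad f=-Y\frac{d}{dY}Z(Y,0), \tag{16}$$

with $f(0)=-\delta$.

Since $\hat S'(0)=-a(\delta+H_0)<0$, the function $S$ decreases strictly on our neighbourhood. So there is at most one positive equilibrium there, and it meets $P_0$ when $\sigma=a\delta$. If there is none, the planar system has no periodic orbit in the neighbourhood.

Otherwise write $\sigma=S(m_0)$. Put $x=aY/(1+a)^2$, and let $x_0$ be the value of $x$ at the equilibrium. Then
$$x_0=\frac{a}{1+a}\,m_0\,(1+o(1)).$$
The factor $\sigma-S(m(Y))$ equals $\varepsilon H_0(x-x_0)$ times a smooth positive function, whose value is $1+a$ when all three parameters vanish. So (16) has the form (4), with $\varepsilon H_0$ in place of $\varepsilon$.

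### The coefficient $L$

When all three parameters vanish, $X$ is a first integral of $\mathcal T$ and $\Pi(0,w)=1/(1+a-w)$. Comparing values on $Y=0$ gives

$$Z=\log\frac{1+a}{1+X}.$$

On $w=0$ we have $e=a$, and therefore

$$1+X=(1+a)(1+x),\qquad Z_w=\frac1{(1+a)(1+x)},\qquad\Pi=\frac1{(1+a)(1+x/a)}.$$

Consequently

$$f=\frac x{1+x},\qquad R(x,0)=(1+a)\frac{Z_w^2}\Pi=\frac{1+x/a}{(1+x)^2},$$

and

$$L=\frac d{dx}\Big|_{x=0}\frac{1+x}{1+x/a}=1-\frac1a .$$

### Conclusion of the proof of Theorem 2

Choose $r_1$ small and then $r_2$ much smaller. By the bound on $|v|$ in Theorem 3, the periodic orbits in $U$ are exactly those of (4) with $x_+<r:=ar_2/(1+a)^2$. The multiplier transverse to the invariant graph has modulus less than one. Parts (b)–(d) now follow from Theorem 3.

The positive equilibrium of the planar system has positive determinant, so it has no homoclinic orbit. Theorem 1(a) then completes part (a). ∎

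### Proof of the Corollary

For small $\varepsilon$, the hypothesis on $\hat S$ and the inequality $\hat S'(0)<0$ give $\sigma<a\delta$ and a unique positive equilibrium $P$. By (3),

$$0<A_0=O(\varepsilon),\qquad A_1=a(m_F-m_0)+O(\varepsilon).$$

If $m_0\ge m_F+\theta$, then $P$ is hyperbolic and unstable, and Theorem 1(c) applies.

Let $m_0\le m_F-\theta$, so that $P$ is a sink. The reduction (14) is equally valid near the segment $\{e=a,\ 0\le m\le m_F-\theta/2\}$. At $\varepsilon=0$ and $\sigma=a\delta$ this segment consists of equilibria of (14), with transverse eigenvalue

$$-\frac{A_1}{A_2}=-\frac{a(m_F-m)}{1+a+m}<0.$$

By Fenichel's theorem, a slightly extended segment perturbs to a locally invariant curve. This curve contains $P_0$ and $P$, and no other equilibrium. The arc between them is therefore an orbit from $P_0$ to the sink $P$, so it is the nascent orbit. By Theorem 1(c), $P$ attracts every tumour orbit. ∎
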